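\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\vmax}{v_{\max}}

\begin{document}

\title{Searching with Measurement Dependent Noise:\\
A Short Proof via Queries of Exact Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A target is hidden in the unit interval, and an agent looks for it by
probing sets through a channel whose noise depends on the size of the set.
Kaspi, Shayevitz and Javidi determined the maximal targeting rate of
non-adaptive search in this model, and showed that the random coding
exponent is achievable. We give a short, self-contained proof of their
theorem. Each query shuffles the cells of a grid and probes an initial
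segment of a prescribed length. The channel is then known exactly, and
Gallager's bound follows from a single counting inequality. The proof needs
no concentration bound, change of measure, dither, or regularity of the
noise. The same inequality yields the known performance of adaptive search,
and shows that an unknown velocity costs a factor of exactly two in the
non-adaptive rate.
\end{abstract}

\section{Introduction}
Imagine an agent who must locate a point of the unit interval to within
$\delta$, and may fail with probability $\eps$. At each step the agent names
a set, and receives a noisy indication of whether the point lies in it. A
set of size $q$ is observed through a channel $P_q$. For a uniformly placed
target, $q$ is also the probability of a hit, so one parameter fixes both
the channel and its input distribution. Let $I(q,q)$ be the resulting mutual
information. The main theorem of Kaspi, Shayevitz and Javidi
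\cite[Theorem~1]{KSJ} says that non-adaptive search can acquire
$\max_q I(q,q)$ bits of the location per query and no more, and that the
random coding exponent is achievable at all lower rates.

This is not an instance of the channel coding theorem. When the queries are
read off an i.i.d.\ codebook their sizes fluctuate, so the channel is random
and correlated with the codewords. Controlling this effect takes up most of
the existing achievability proofs. We choose the queries so that it does not
arise.

\subsection{Previous Works}
Search with random errors goes back to R\'enyi \cite{Renyi}, and its
treatment as a channel coding problem to Burnashev and Zigangirov \cite{BZ}.
For measurement dependent noise, the proof in \cite{KSJ} draws a dithered
i.i.d.\ codebook, and shows that all query sizes are near $q$ outside an
event of doubly exponentially small probability. It then appeals to
continuity in $q$ to dismiss the mismatch between decoder and channel,
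bounds the dependence that conditioning creates among the codewords, and
finishes with Gallager's argument \cite{Gallager}. The conference version
\cite{KSJ14} is confined to binary symmetric channels, where the mismatch
can be removed by adding noise.

Zhou and Hero \cite{ZH} obtained finite-length and second-order refinements;
see also their monograph \cite{ZHbook}. They too use an i.i.d.\ codebook and
a concentration bound, and they treat the mismatch by a change of measure.
For this they assume a finite output alphabet and a Lipschitz condition on
$\log P_q(y|x)$. Gaussian noise requires a further truncation
\cite{ZHmoving}.

The construction closest to ours is due to Lalitha, Ronquillo and Javidi
\cite{LRJ}. The first stage of their adaptive strategy for Gaussian noise
probes a uniformly random collection of $qM$ out of $M$ cells, where $qM$ is
assumed to be an integer. Random pools of a fixed size are also a standard
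design in group testing \cite{NZ}. The idea of fixing the query size
therefore belongs to earlier work.

\subsection{Our Contributions}
We add two devices to that idea. A query may cut one cell, so that its size
is exactly $q$ for every real $q$. The decoder gives the cut cell the larger
of its two possible likelihoods, so that one counting inequality accounts
both for the cut and for the dependence between cells. The resulting proof
applies to an arbitrary family of channels, and attains the error
probability stated in \cite[Theorem~1]{KSJ} with no subexponential loss. For
the converse we replace the discretization in \cite{KSJ} by a known form of
Fano's inequality \cite{HV,DW}.

We then derive the adaptive and moving target results of \cite{KSJ} from the
same bound. In the latter case we also close the gap between the achievable
rate and the converse. A few statements in \cite{KSJ} need correction, and
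we point these out where they occur.

\subsection{Organization}
Section~\ref{sec:prelim} describes the model. Section~\ref{sec:non} contains
the entire proof of the main theorem. Sections~\ref{sec:adapt} and
\ref{sec:moving} are applications, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
Logarithms are binary, and $|S|$ is the Lebesgue measure or the cardinality
of $S$. For each $q\in[0,1]$ we are given a channel with input
$x\in\{0,1\}$ and output density $P_q(y|x)$ with respect to a
$\sigma$-finite measure $dy$. Its mutual information under a
$\mathrm{Bern}(p)$ input is $I(p,q)$. We put $C(q)=\max_p I(p,q)$ and
$C_1(q)=D(P_q(\cdot|1)\|P_q(\cdot|0))$.

For a binary prior $Q$ of full support and a channel $P$, Gallager's
function and the random coding exponent are
\begin{equation*}
E_0(\rho)=-\log\int\Big(\sum_xQ(x)P(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}dy,
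\qquad E_r(R)=\max_{0\le\rho\le1}\{E_0(\rho)-\rho R\}.
\end{equation*}
We write $E_0(\rho,q)$ and $E_r(R,q)$ when $Q=\mathrm{Bern}(q)$ and $P=P_q$.
The function $E_0$ is nondecreasing, $E_0(0)=0$, and $E_0'(0)$ is the mutual
information \cite[Theorem~5.6.3]{Gallager}.\footnote{This holds for any
output alphabet. The ratio of $P(y|x)$ to the output density is at most
$1/Q(x)$, which justifies differentiating under the integral.} Hence at
rates below the mutual information, $E_r(R)$ is positive and is attained at
some $\rho>0$.

Our converses use one standard fact. For probability measures $\mu,\nu$ and
an event $B$, the data processing inequality applied to the indicator of $B$
gives
\begin{equation}\label{eq:dp}
D(\mu\|\nu)\ \ge\ \mu(B)\log\frac1{\nu(B)}-1 .
\end{equation}

\subsection{Setup}
The model is that of \cite{KSJ}. The target is an arbitrary point
$w\in[0,1)$. At time $n$ the agent, who may use randomness, selects a
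measurable set $S_n\subset[0,1)$ of size $q_n=|S_n|$. The bit
$X_n=\mathbf 1(w\in S_n)$ is sent through $P_{q_n}$ with fresh noise, and
the agent sees the output $Y_n$.

\begin{example}\label{ex:bsc}
$P_q$ is a binary symmetric channel whose crossover probability lies in
$(0,\frac12)$ and is continuous and nondecreasing in $q$.
\end{example}

At a stopping time $\tau$ the agent announces an estimate $\wh W$. The
strategy has \emph{resolution} $\delta$ and \emph{error probability} $\eps$
if $\Pr(|\wh W-w|>\delta)\le\eps$ for every $w$. It is \emph{non-adaptive}
if $\tau=N$ is fixed and the sets do not depend on the observations. A
\emph{targeting rate} $R$ is achievable if there are strategies with
$\delta,\eps\to0$ and $\E\tau\le\log(1/\delta)/R$. They have
\emph{reliability} $E$ if also $\log(1/\eps)\ge(E/R)\log(1/\delta)$. The
\emph{maximal targeting rate} is the supremum of the achievable rates.

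\section{Stationary Target -- Non-adaptive Strategies}\label{sec:non}
\begin{theorem}\label{thm:main}
For any family of channels $\{P_q\}$, the maximal targeting rate of
non-adaptive strategies is
\begin{equation*}
I^*=\sup_{0<q<1}I(q,q).
\end{equation*}
Moreover, let $q\in(0,1)$ and $0<R<I(q,q)$. For all sufficiently large $N$
there is a non-adaptive strategy with
\begin{equation*}
\tau=N=\frac{\log(1/\delta)}{R},\qquad
\log(1/\eps)=\frac{E_r(R,q)}{R}\,\log(1/\delta).
\end{equation*}
\end{theorem}

\begin{remark}
Under the continuity assumed in \cite{KSJ} the supremum is attained at some
$q^*$, and $q=q^*$ gives \cite[Theorem~1]{KSJ}. The range of $q$ is printed
there as $(0,\frac12)$. In Example~\ref{ex:bsc} this gives the same
supremum, because $I(q,q)\le C(q)\le C(\frac12)=I(\frac12,\frac12)$ for
$q\ge\frac12$. In general the full range is necessary: take a channel that
does not depend on $q$ and whose optimal prior favors the input $1$.
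\end{remark}

\subsection{Discussion and Intuition}
Think of the $M$ cells of a grid as cards. Before each query we shuffle the
cards, lay them along the unit interval, and probe everything to the left of
the point $q$. The channel is then always $P_q$.

Two things are lost. The cards are not independent, since fixing one leaves
only $M-1$ places for another. Also, one card may straddle the point $q$,
and so have no definite bit. However, Gallager's argument uses independence
only to bound one conditional expectation from above. Each defect raises
that bound by a factor $1+O(1/M)$ per query. As $M$ is exponential in $N$,
the product of these factors tends to $1$.

\subsection{Proof of Achievability}\label{sec:ach}
Fix $q\in(0,1)$ and $M\ge2$, and write $Q=\mathrm{Bern}(q)$ and $P=P_q$. Let
$b_1,\dots,b_M$ be the cells $b_m=[\frac{m-1}M,\frac mM)$, and let
$A_1=[0,q)$ and $A_0=[q,1)$.

\emph{Queries.} Draw independent uniform permutations
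$\sigma_1,\dots,\sigma_N$ of $\{1,\dots,M\}$. At time $n$, translate each
cell $b_m$ onto $b_{\sigma_n(m)}$, and let $S_n$ be the set of points that
are carried into $A_1$. Then $|S_n|=q$.

\emph{Decoder.} Select a cell $b_m$ of largest score
\begin{equation*}
L_m(\by)=\prod_{n=1}^N\ell(\sigma_n(m),y_n),\qquad\text{where}\quad
\ell(j,y)=\max\{P(y|x):\ b_j\cap A_x\neq\emptyset\}.
\end{equation*}

\begin{lemma}\label{lem:main}
For every $w$ and every $\rho\in[0,1]$, the probability that the selected
cell does not contain $w$ is at most
\begin{equation*}
\kappa^{2N}(M-1)^\rho\,2^{-NE_0(\rho)},\qquad\text{where}\quad
\kappa=\frac{M+1/\min\{q,1-q\}}{M-1}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $s=1/(1+\rho)$, $g(y)=\sum_xQ(x)P(y|x)^s$ and
$G(\by)=\kappa^N\prod_ng(y_n)$. The interval $A_x$ meets
$\lceil MQ(x)\rceil$ cells, so
\begin{equation}\label{eq:count}
\sum_{j=1}^M\ell(j,y)^s\ \le\ \sum_x\big(MQ(x)+1\big)P(y|x)^s
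\ \le\ (M-1)\,\kappa\,g(y).
\end{equation}
Let $w\in b_m$ and $U=(\sigma_1(m),\dots,\sigma_N(m))$. The entries of $U$
are independent and uniform on $M$ values. For $k\ne m$, the indices
$\sigma_n(k)$ are independent given $U$, and each is uniform on $M-1$
values. So for every fixed $\by$, \eqref{eq:count} gives
\begin{equation}\label{eq:moments}
\E\big[L_m(\by)^s\big]\le G(\by),\qquad
\E\big[L_k(\by)^s\,\big|\,U\big]\le G(\by).
\end{equation}

Given the permutations, the observations have density
$\prod_nP(y_n|X_n)$. This is at most $L_m(\by)$, because the translate of
$w$ lies in $b_{\sigma_n(m)}\cap A_{X_n}$. An error requires $L_m\le L_k$
for some $k\ne m$, and in that case
$L_m=L_m^s(L_m^s)^\rho\le L_m^s(\sum_{k\ne m}L_k^s)^\rho$. Hence
\begin{align*}
\Pr(\text{error})
&\le\int\E\Big[L_m(\by)^s\Big(\sum_{k\ne m}L_k(\by)^s\Big)^{\rho}\Big]d\by\\
&\le(M-1)^\rho\int G(\by)^{1+\rho}\,d\by
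\ =\ (M-1)^\rho\,\kappa^{(1+\rho)N}\,2^{-NE_0(\rho)}.
\end{align*}
For the second inequality, condition on $U$, which determines $L_m(\by)$,
apply Jensen's inequality to $z\mapsto z^\rho$, and use \eqref{eq:moments}.
Since $\kappa\ge1$, the lemma follows.
\end{proof}

Now let $0<R<I(q,q)$, and let $\rho>0$ attain $E_r(R,q)$. Take
$\delta=2^{-NR}$ and $M=\lceil1/(2\delta)\rceil$, and announce the midpoint
of the selected cell. It is within $\delta$ of every point of that cell. As
$M-1<2^{NR}/2$, the error probability is at most
\begin{equation*}
2^{-\rho}\kappa^{2N}\cdot2^{-NE_r(R,q)}.
\end{equation*}
We have $\kappa=1+O(2^{-NR})$, so $\kappa^{2N}\to1$ and the first factor is
below $1$ for large $N$. This proves the second assertion of
Theorem~\ref{thm:main}, and shows that every rate below $I^*$ is achievable.
\hfill$\square$

\subsection{Proof of Converse}\label{sec:conv}
Take a non-adaptive strategy with parameters $N,\eps$ and $\delta<\frac12$,
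and let the target $W$ be uniform on $[0,1)$. Fix a value of the agent's
randomness for which the average error probability is at most $\eps$. Let
$\mu$ be the law of $(W,Y_1,\dots,Y_N)$, and let $\nu$ be the product of its
$N+1$ marginals. The observations are independent given $W$, and
$X_n\sim\mathrm{Bern}(q_n)$, so
\begin{equation*}
D(\mu\|\nu)=\sum_{n=1}^NI(q_n,q_n)\le NI^*.
\end{equation*}
The event $B=\{|\wh W-W|\le\delta\}$ has $\mu(B)\ge1-\eps$. Under $\nu$ the
estimate is independent of $W$, so $\nu(B)\le2\delta$. By \eqref{eq:dp},
\begin{equation*}
(1-\eps)\log\frac1{2\delta}\le NI^*+1 .
\end{equation*}
If $N\le\log(1/\delta)/R$ and $\delta,\eps\to0$, this forces $R\le I^*$.
Theorem~\ref{thm:main} is proved. \hfill$\square$

\section{Stationary Target -- Adaptive Strategies}\label{sec:adapt}
In this section only, we adopt the assumptions of \cite{KSJ}: $P_q(y|x)$ is
continuous in $q\in[0,1]$, and $C(q)$ and $C_1(q)$ are finite and
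nonincreasing. We exclude the trivial case $C(0)=0$. Let $T(\delta,\eps)$ be
the infimum of $\sup_w\E\tau$ over strategies with resolution $\delta$ and
error probability $\eps$, and let
$D^*=\sup_{q,x}D(P_q(\cdot|x)\|P_q(\cdot|1-x))$.

\begin{theorem}\label{thm:adapt}
As $\delta,\eps\to0$,
\begin{equation*}
(1-o(1))\left(\frac{\log\frac1\delta}{C(0)}+\frac{\log\frac1\eps}{D^*}\right)
\le T(\delta,\eps)\le
(1+o(1))\left(\frac{\log\frac1\delta}{C(0)}+\frac{\log\frac1\eps}{C_1(0)}\right).
\end{equation*}
Thus the maximal adaptive targeting rate is $C(0)$, and at rate $R$ every
reliability below $C_1(0)(1-R/C(0))$ is achievable. This tradeoff is optimal
when $D^*=C_1(0)$, as in Example~\ref{ex:bsc}.
\end{theorem}

\begin{remark}
The upper bound implies that of \cite[Theorem~2]{KSJ}, whose corresponding
denominators are no larger than ours. Optimality of the tradeoff is asserted
in \cite[Corollary~1]{KSJ} without a condition on $D^*$, but some condition
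is needed. If $P_q$ does not depend on $q$ and $D^*>C_1(0)$, one does better
by probing the complement of the candidate cell in the third phase below.
\end{remark}

\subsection{Proof of Achievability}
We use the three phases of \cite{KSJ}, the last of which is due to Yamamoto
and Itoh \cite{YI}. Fix positive numbers $R'<C(0)$, $E'<C_1(0)$ and
$\gamma<\frac14$. By Scheff\'e's lemma, $P_q(\cdot|x)\to P_0(\cdot|x)$ in
total variation as $q\to0$. Mutual information is lower semicontinuous, so
some $p\in(0,1)$ has $I(p,q)>R'$ for all small $q$. In particular $I^*>0$.
The Donsker--Varadhan formula \cite{PW} states that $D(\mu\|\nu)$ is the
supremum of $\E_\mu f-\log\E_\nu2^f$ over bounded $f$. Shifting a
near-optimal $f$ by a constant, we obtain a bounded $f$ and $\zeta>0$ such
that, for all small $q$,
\begin{equation}\label{eq:dv}
\int P_q(y|0)\,2^{f(y)}dy\le1,\qquad \int P_q(y|1)f(y)\,dy\ge E'+\zeta .
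\end{equation}
One round of the strategy runs as follows.
\begin{enumerate}
\item Use Section~\ref{sec:ach} with a large fixed number $N_1$ of queries.
This gives a cell that contains $w$ with probability at least $1-\gamma$,
and whose length $\alpha$ satisfies $I(p,\alpha p)>R'$.
\item Repeat the construction inside that cell, with
$M=\lceil1/\delta\rceil$ subcells and $N_2=\lceil\log(1/\delta)/R'\rceil$
queries, each probing a fraction $p$ of the cell. The proof of
Lemma~\ref{lem:main} uses no relation between $Q$ and $P$, so it applies to
$Q=\mathrm{Bern}(p)$ and $P=P_{\alpha p}$. If the first phase was right, the
selected subcell contains $w$ with probability $1-o(1)$.
\item Probe the selected subcell $N_3=\lceil\log(2/\eps)/E'\rceil$ times. If
the values of $f$ at these observations sum to at least $N_3E'$, accept the
subcell and announce its midpoint. Otherwise start a new round.
\end{enumerate}
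By \eqref{eq:dv} and Markov's inequality, a wrong subcell is accepted with
probability at most $2^{-N_3E'}\le\eps/2$. By \eqref{eq:dv} and Chebyshev's
inequality, the right one is accepted with probability $1-o(1)$. For small
$\delta,\eps$, a round therefore ends the search with probability at least
$1-2\gamma$. The rounds are i.i.d., so the error probability is at most
$(\eps/2)/(1-2\gamma)\le\eps$, and $\E\tau\le(N_1+N_2+N_3)/(1-2\gamma)$.
Since $R'$, $E'$ and $\gamma$ were arbitrary, the upper bound follows.
\hfill$\square$

\subsection{Proof of Converse}
For a fixed discrete channel the bound is Burnashev's \cite{Burnashev}. As
in \cite{BNRT}, we divide the search into a locating part and a confirming
part. Let $W$ be uniform on $K=\lfloor1/(3\delta)\rfloor$ points spaced
$3\delta$ apart, and round $\wh W$ to the nearest of them, so that
$\Pr(\wh W\ne W)\le\eps$. Fix $\eta\in(0,1)$, and put
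$c=C(0)-\log(1-\eta)$ and $t=\lfloor(\log K)/(c+2\eta)\rfloor$. Pad the
search with empty queries if it stops before time $t$. Let $\pi$ be the best
probability of guessing $W$ from the history at time $t$, which includes the
agent's randomness.

We first show that $\pi\to0$, by the classical argument for the strong
converse with feedback \cite{Wolfowitz}. The capacity-achieving output
density $\Lambda^*_q$ satisfies $D(P_q(\cdot|x)\|\Lambda_q^*)\le C(q)$ for
both inputs $x$ \cite{Kemperman}. Set
\begin{equation*}
\Lambda_q=(1-\eta)\Lambda^*_q+\tfrac\eta2\big(P_q(\cdot|0)+P_q(\cdot|1)\big),
\qquad Z_n=\log\frac{P_{q_n}(Y_n|X_n)}{\Lambda_{q_n}(Y_n)} .
\end{equation*}
Given $W$ and the past, $Z_n$ has mean at most $c$. Its conditional variance
is bounded in terms of $\eta$ alone, since $Z_n\le\log(2/\eta)$ and
$Z_n<-a$ has conditional probability at most $2^{-a}$. Chebyshev's
inequality for the conditionally centered sum gives
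$\sum_{n\le t}Z_n\le t(c+\eta)$ with probability $1-o(1)$. On this event the
true law is at most $2^{t(c+\eta)}$ times the law in which each $Y_n$ is
drawn from $\Lambda_{q_n}$. Under the latter law a guess is right with
probability $1/K$. Hence $\pi\le o(1)+2^{t(c+\eta)}/K\to0$.

A correct answer by time $t$ is such a guess, so
\begin{equation}\label{eq:first}
\E\min(\tau,t)\ge t\Pr(\tau>t)\ge(1-\eps-\pi)\,t .
\end{equation}
This suffices if $D^*=\infty$. Otherwise, at time $t$ draw a fresh sample
$W'$ from the posterior of $W$. Let $\mu$ be the joint law of $W$, $W'$ and
the whole search. Let $\nu$ be their law when the queries after time $t$ are
answered about $W'$ instead of $W$. Consider $B=\{\wh W=W\ne W'\}$. Since
$W'$ is a guess, $\mu(B)\ge1-\eps-\pi$. Under $\nu$, the point $W'$ and the
search are distributed as a true target and its search, so
$\nu(B)\le\nu(\wh W\ne W')\le\eps$. The chain rule and \eqref{eq:dp} give
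\begin{equation}\label{eq:second}
D^*\,\E(\tau-t)^+\ge D(\mu\|\nu)\ge(1-\eps-\pi)\log(1/\eps)-1 .
\end{equation}
Divide \eqref{eq:second} by $D^*$ and add \eqref{eq:first}. Since $\eta$ was
arbitrary, the lower bound follows. \hfill$\square$

\section{Moving Target with Unknown Velocity}\label{sec:moving}
\subsection{Setting and Result}
The target is now at $W_n=w_0+nV \bmod 1$ at time $n$, where $w_0$ is
arbitrary, $V$ is uniform on $[-\vmax,\vmax]$, and $0<\vmax<\frac12$. The
agent must estimate both $V$ and $W_N$ to within $\delta$, the latter in
cyclic distance. The channels are again arbitrary.

\begin{theorem}\label{thm:moving}
The maximal targeting rate of non-adaptive strategies is $I^*/2$. For
$0<R<I(q,q)/2$, every reliability below
\begin{equation}\label{eq:movexp}
\min\big\{E_r(2R,q),\ (1-2\vmax)E_0(1,q)\big\}
\end{equation}
is achievable, uniformly over the initial position and the velocity.
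\end{theorem}

\begin{remark}
The factor two was announced in \cite{KSJ14}, with a sketch that takes
distant trajectories to meet at most once. On the circle they can meet
repeatedly, and \cite[Theorem~3]{KSJ} claims only the rates below
$(1-2\vmax)I^*/2$. Its proof yields the exponent
$\max_\rho\{(1-2\vmax)E_0(\rho,q^*)-2\rho R\}$, which is smaller than
\eqref{eq:movexp}. (A different exponent is printed in its statement. We
take that to be a misprint and do not claim it.) Our gain comes from the
fact that only polynomially many quantized trajectories meet a given one
twice. See \cite{ZHmoving} for finite-length bounds in a related model.
\end{remark}

\subsection{Proof of Achievability}
Take $\delta=2^{-NR}$ and $M=\lceil2N/\delta\rceil$, and use the queries of
Section~\ref{sec:ach}. Again $\kappa^{2N}\to1$. As in \cite{KSJ}, we
quantize trajectories: a \emph{path} is the sequence $(m_1,\dots,m_N)$ of
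cells visited by some trajectory of speed at most $\vmax$. Fix one such
trajectory to represent each path. The agent selects a path of largest score
$\prod_n\ell(\sigma_n(m_n),Y_n)$, and reports the velocity and final
position of its representative. Two paths \emph{meet} at time $n$ if they
are then in the same cell.

\begin{lemma}\label{lem:paths}
Uniformly in $M$, only $O(N^5)$ paths visit two given cells at two given
times $i<j$.
\end{lemma}
\begin{proof}
Lift the motion to the real line, with positions $u_n$ and $u_i\in[0,1)$.
Since $|u_j-u_i|\le N/2$, the pair $(u_i,u_j)$ lies in one of $O(N)$ squares
of side $1/M$. On each square, $u_n=((j-n)u_i+(n-i)u_j)/(j-i)$ is a
nonconstant linear function that varies by at most $2N/M$. So $O(N^2)$ of
the lines $u_n\in\frac1M\mathbb Z$, $1\le n\le N$, meet the square. They cut
it into $O(N^4)$ regions, segments and points, and the path is constant on
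each of these.
\end{proof}

It follows that there are $O(N^5M^2)$ paths in all, and that $O(N^7)$ of
them meet the true path more than once.

Call a path \emph{bad} if selecting it is an error. We claim that a bad path
meets the true path at most $2\vmax N+2$ times. Let $\Delta_n$ be the
difference between the lifted positions of its representative and of the
target. At a meeting time, $\Delta_n$ is within $1/M$ of an integer. If two
meeting times had the same integer, the velocities would differ by at most
$2/M$ and the final positions by at most $2N/M\le\delta$ on the circle, so
the path would not be bad. The integers are therefore distinct. As
$\Delta_n$ ranges over an interval of length at most $2\vmax N$, the claim
follows.

Now consider $K$ paths that each meet the true path exactly at the times in
a set $J$. Their factors at these times equal those of the true path and are
almost surely positive, so they cancel when scores are compared. At every
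other time, each of the $K$ paths is outside the true cell $m_n$. Apply the
proof of Lemma~\ref{lem:main} to these $N-|J|$ queries, with
$U=(\sigma_n(m_n))_{n\notin J}$ and $K$ competitors. It shows that one of
the $K$ paths is selected with probability at most
\begin{equation}\label{eq:overlap}
\kappa^{2N}K^\rho\,2^{-(N-|J|)E_0(\rho,q)} .
\end{equation}
Use \eqref{eq:overlap} for each of the $N+1$ sets with $|J|\le1$, with
$K=O(N^5M^2)$ and the $\rho$ that attains $E_r(2R,q)$. Use it with
$K=\rho=1$ for each of the $O(N^7)$ remaining bad paths. The error
probability is then at most
\begin{equation*}
N^{O(1)}\Big(2^{-NE_r(2R,q)}+2^{-N(1-2\vmax)E_0(1,q)}\Big),
\end{equation*}
and both exponents are positive when $2R<I(q,q)$. \hfill$\square$

\subsection{Proof of Converse}
Let the initial position be uniform and independent of $V$. Then every $W_n$
is uniform and independent of $V$. Repeat Section~\ref{sec:conv} with
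$(W_N,V)$ in place of $W$, and with $B$ the event that both estimates are
accurate. We still have $D(\mu\|\nu)\le NI^*$, and now
$\nu(B)\le2\delta\cdot\delta/\vmax$. So \eqref{eq:dp} gives
$(1-\eps)\log\frac{\vmax}{2\delta^2}\le NI^*+1$, which forces $R\le I^*/2$.
\hfill$\square$

\section{Conclusions and Further Research}\label{sec:conc}
Queries of exactly equal size make the channel independent of the codebook.
The counting inequality \eqref{eq:count} is then the only step that has to
be added to Gallager's argument. For a moving target the rate is now
determined, but we do not know whether the second term in \eqref{eq:movexp},
which comes from paths that meet the true one often, can be removed.

\end{document}
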